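\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\III}{\mathcal{I}}
\newcommand{\JJJ}{\mathcal{J}}
\newcommand{\KKK}{\mathcal{K}}
\newcommand{\LLL}{\mathcal{L}}
\newcommand{\OOO}{\mathcal{O}}
\newcommand{\UUU}{\mathcal{U}}
\newcommand{\OG}{\mathrm{O}}
\newcommand{\tOG}{\widetilde{\mathrm{O}}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\aut}{\mathit{Aut}}
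\newcommand{\Nef}{\operatorname{Nef}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\mass}{\operatorname{mass}}
\newcommand{\HDR}{H^2_{\mathrm{DR}}}
\newcommand{\NJ}{N^{\mathrm{J}}}
\newcommand{\NnJ}{N^{\mathrm{nJ}}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\dual}{^{\vee}}

\begin{document}

\title[Genus one fibrations on supersingular $K3$ surfaces]
{Genus one fibrations on supersingular $K3$ surfaces up to automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The duality of Kond\=o and Shimada matches the lattice equivalence classes of genus one fibrations
on supersingular $K3$ surfaces with Artin invariants $\sigma$ and $11-\sigma$.
We classify genus one fibrations by the finer relation given by automorphisms,
on every supersingular $K3$ surface in every characteristic $p$.
We give a formula for the number of classes on every surface when $p\ge 23$,
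and we evaluate this number for all $p$ when the Artin invariant is $10$.
In order to include $p=2$, we prove the Torelli theorem in characteristic $2$
for all Artin invariants, including $10$.
We also show that generic supersingular $K3$ surfaces with any Artin invariant larger than $1$
exist over every algebraically closed field of positive characteristic.
\end{abstract}
\maketitle

\section{Introduction}
Let $k$ be an algebraically closed field of characteristic $p>0$,
and let $X$ be a supersingular $K3$ surface over $k$,
so that its N\'eron-Severi lattice $S_X$ has rank $22$.
The discriminant group $A_X:=S_X\dual/S_X$ is a quadratic space over $\F_p$ of dimension $2\sigma$,
where $\sigma\in\{1,\dots,10\}$ is the Artin invariant~\cite{Artin}, \cite{RS}.
Two genus one fibrations on $X$ are \emph{lattice equivalent} if an isometry of $S_X$
maps one fiber class to the other,
and \emph{$\Aut$-equivalent} if an automorphism of $X$ does so.
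A fibration with a section is called \emph{Jacobian}.

\medskip
Kond\=o and Shimada~\cite{KS} observed that $S_X\dual(p)$ is the N\'eron-Severi lattice
of a supersingular $K3$ surface $X'$ with Artin invariant $11-\sigma$.
From this they obtained a bijection $[\phi]\mapsto[\phi']$ between
the sets $\E(X)$ and $\E(X')$ of lattice equivalence classes,
which sends Jacobian fibrations to non-Jacobian ones~\cite[Theorems 1.3 and 1.4]{KS}.
Together with the lists of Elkies and Sch\"utt~\cite{ES} and Sengupta~\cite{Sengupta} for $\sigma=1$,
this determines $\E(X)$ for $\sigma=10$ and $p=2,3$.
They set $\Aut$-equivalence aside as too fine,
noting that on a generic surface with $(p,\sigma)=(3,10)$
one lattice equivalence class splits into at least $6531840$ classes~\cite[Section 7]{KS}.

\medskip
In this paper, we carry out the classification by $\Aut$-equivalence.
The \emph{frame} of a fibration with fiber class $f$ is the lattice $f^\perp/\Z f$.

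\begin{definition}
Let $\KKK_\sigma$ be the set of isomorphism classes of even negative definite $p$-elementary lattices
of rank $20$ and discriminant $p^{2\sigma}$, of type I if $p=2$.
Let $A$ be a non-neutral quadratic space of dimension $2\sigma$ over $\F_p$.
A \emph{marked frame} is a pair $(K,\alpha)$ of $K\in\KKK_\sigma$
and an isometry $\alpha\colon K\dual/K\to A$.
We denote by $\JJJ(A)$ the set of isomorphism classes of marked frames, and put
$J_\sigma(p):=|\JJJ(A)|$ and $J_0(p):=0$.
\end{definition}

Let $G_X$ be the image of $\Aut(X)$ in $\OG(A_X)$.
It is the stabilizer of the period of $X$, and is cyclic of order dividing $p^\sigma+1$
(Lemma~\ref{lem:period} and Corollary~\ref{cor:aut}).
Following~\cite{KS}, we call $X$ \emph{generic} if $G_X=\{\pm1\}$;
for $p=2$, this means that $G_X$ is trivial.
Let $\NJ(X)$ and $\NnJ(X)$ be the numbers of $\Aut$-equivalence classes
of Jacobian and of non-Jacobian fibrations on $X$.

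\begin{theorem}\label{thm:main}
Let $X$ be any supersingular $K3$ surface, in any characteristic.

{\rm (1)} The frame gives a bijection from $\E(X)$ to $\KKK_\sigma\sqcup\KKK_{\sigma-1}$,
under which Jacobian fibrations correspond to $\KKK_\sigma$
and $[\phi]\mapsto[\phi']$ becomes $K\mapsto K\dual(p)$.
Exactly one of $\phi$ and $\phi'$ is Jacobian.

{\rm (2)} The $\Aut$-equivalence classes of genus one fibrations on $X$
are in canonical bijection with the orbits of $G_X$ on
\begin{equation}\label{eq:set}
\JJJ(A_X)\;\sqcup\;\bigsqcup_{u}\JJJ(u^\perp/\F_p u),
\end{equation}
where $u$ runs through the non-zero isotropic vectors of $A_X$.

{\rm (3)} We have
$$
\NnJ(X)=\frac{(p^\sigma+1)(p^{\sigma-1}-1)}{|G_X|}\,J_{\sigma-1}(p).
$$
If $X$ is generic, then $\NJ(X)=J_\sigma(p)$.
\end{theorem}

Part (1) is an elementary complement to~\cite{KS}.
For Jacobian fibrations, part (2) is the analogue of the double coset formula
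of Festi and Veniani~\cite{FV} for complex $K3$ surfaces.
A formula of this kind requires the list of all frames, whose length is unbounded in $p$.
Our next results avoid this list.
With $B_j$ the Bernoulli numbers, we put
$$
b:=\prod_{j=1}^{8}\frac{|B_{2j}|}{4j},\qquad
\mu:=\frac{|B_{10}|}{20}\prod_{j=1}^{9}\frac{|B_{2j}|}{4j}=\frac{43867}{7584192}\,b .
$$
In Section~\ref{sec:count}, we define a finite set $\LLL$ of definite lattices
and explicit rational numbers $w(L)$, with $w(0)=1$.
They depend neither on $p$ nor on $\sigma$.

\begin{theorem}\label{thm:J}
Suppose that $1\le\sigma\le9$ and $p>21-2\sigma$. Then
$$
J_\sigma(p)=\mu\,p^{\sigma(\sigma-1)}\sum_{L\in\LLL,\ \rank L\le 20-2\sigma}w(L)\,P_{L,\sigma}(p),
$$
where, with $\chi$ the Legendre symbol of $(-1)^s|L\dual/L|$ modulo $p$,
$$
P_{L,\sigma}(p):=\begin{cases}
\prod_{i=s-\sigma+1}^{s}(p^{2i}-1)&\text{if $\rank L=19-2s$},\\[3pt]
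(p^s-\chi)(p^{s-\sigma}-\chi)\prod_{i=s-\sigma+1}^{s-1}(p^{2i}-1)&\text{if $\rank L=20-2s$}.
\end{cases}
$$
\end{theorem}

To treat Jacobian fibrations on non-generic surfaces, let $d\ge3$ be a divisor of $|G_X|$,
and let $n_d$ be the degree of the cyclotomic polynomial $\Phi_d$.
Since $d$ divides $p^\sigma+1$, the order of $p$ modulo $d$ is $2\sigma/a_d$
for an odd divisor $a_d$ of $\sigma$. We put $q_d:=p^{\sigma/a_d}$.

\begin{theorem}\label{thm:nongeneric}
There exist computable rational numbers $c_{d,n}\ge0$, independent of $p$ and $\sigma$,
such that every supersingular $K3$ surface $X$ with $p\ge23$ and $\sigma\le 9$ satisfies
$$
|G_X|\,\NJ(X)=2J_\sigma(p)+\sum_{d}n_d\,q_d^{a_d(a_d-1)/2}
\sum_{a_d\le n\le 20/n_d}c_{d,n}\prod_{i=n-a_d+1}^{n}\bigl(q_d^{\,i}-(-1)^i\bigr),
$$
where $d$ runs through the divisors $\ge 3$ of $|G_X|$.
\end{theorem}

Comparing degrees in $p$, we obtain the following:

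\begin{corollary}
Uniformly in $X$, we have
\begin{align*}
|G_X|\,\NJ(X)&=2\mu\,p^{19\sigma}(1+O(1/p))&&(\sigma\le 9),\\
|G_X|\,\NnJ(X)&=\mu\,p^{21\sigma-20}(1+O(1/p))&&(\sigma\ge 2).
\end{align*}
\end{corollary}

For $\sigma=10$, we evaluate all the constants and treat all primes.
Define $\varepsilon(p)$ to be $0$, $\frac{809}{162}$, $\frac{1385}{32}$, $\frac{809}{162}+\frac{1385}{32}$
according as $p\equiv1,5,7,11\bmod 12$, and put
$$
\varepsilon(3):=\tfrac{1385}{32}+\tfrac{809}{324}+\tfrac1{12}+\tfrac{17}{130212}.
$$

\begin{theorem}\label{thm:ten}
Let $X$ be any supersingular $K3$ surface with Artin invariant $10$.
The number of $\Aut$-equivalence classes of genus one fibrations on $X$ is
$$
\frac{2\,m(p)}{|G_X|}\;p^{72}(p^{10}+1)\prod_{i=1}^{9}(p^{2i}-1).
$$
Here $m(2)$ is the sum of the reciprocals of the last column of Table~\ref{table:two}, and
$$
m(p)=b\left(\frac{43867\,(p^9-1)}{15168384}\Bigl(\frac{p^{10}-1}{p+1}+132\Bigr)+\varepsilon(p)\right)
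\qquad\text{for odd $p$}.
$$
\end{theorem}

For generic $X$, this number is about $3.18\times10^{39}$ when $p=2$,
and about $2.28\times10^{72}$ when $p=3$.

\medskip
These results rest on the Torelli theorem.
It is due to Ogus~\cite{Ogus1}, \cite{Ogus2} for $p>3$,
and was extended to $p=3$ by Bragg and Lieblich~\cite{BL}.
For $p=2$, Rudakov and Shafarevich~\cite{RS} treated $\sigma<10$;
see Brandhorst~\cite[Remark 1.3]{Brandhorst}, where the case $\sigma=10$ is left open.
We give a direct proof for all $\sigma$.

\begin{theorem}\label{thm:torelli}
Let $X$ and $Y$ be supersingular $K3$ surfaces over $k$, and suppose that $p=2$.
An isometry $S_X\to S_Y$ that preserves the nef cones and the periods
is induced by a unique isomorphism of surfaces.
\end{theorem}

Generic surfaces were shown to exist over some field of each odd characteristic
in~\cite[Theorem 1.7]{KS}, and Jang~\cite{Jang} determined $|G_X|$ for $p>3$.
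Theorem~\ref{thm:torelli} and its proof allow us to drop the restriction on $p$.

\begin{theorem}\label{thm:generic}
For every algebraically closed field $k$ of positive characteristic and every $\sigma$ with $2\le\sigma\le 10$,
there exists a generic supersingular $K3$ surface over $k$ with Artin invariant $\sigma$.
\end{theorem}

Two things are not done here.
We tabulate only the constants needed for Theorem~\ref{thm:ten}.
Also, for the finitely many pairs $(p,\sigma)$ with $p\le19$ and $\sigma\le9$,
the numbers not covered above are only reduced to a finite calculation, by Theorem~\ref{thm:main}.

\medskip
The plan of the paper is as follows.
Section~\ref{sec:pre} collects facts on lattices, fibrations and periods.
Theorem~\ref{thm:torelli} is proved in Section~\ref{sec:torelli},
and Theorem~\ref{thm:main} in Section~\ref{sec:fib}.
In Sections~\ref{sec:count} and~\ref{sec:nongeneric},
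we prove Theorems~\ref{thm:J} and~\ref{thm:nongeneric}
by the classical method, going back to Eichler,
of writing a class number as a sum of masses indexed by elements of finite order.
Section~\ref{sec:ten} deals with Artin invariant $10$,
and Section~\ref{sec:generic} with Theorem~\ref{thm:generic}.

\section{Preliminaries}\label{sec:pre}
\subsection{Lattices}
For an even lattice $L$, we equip $A_L:=L\dual/L$ with its discriminant quadratic form,
and write $\tOG(L)$ for the kernel of $\OG(L)\to\OG(A_L)$.
The lattice $L(m)$ is $L$ with its form multiplied by $m$,
and $U$ is the even unimodular hyperbolic plane.
A $2$-elementary lattice $L$ is \emph{of type} I if all norms in $L\dual$ are integers.
A \emph{root} is a vector of norm $-2$.
The reflections in roots generate a normal subgroup $W(L)$ of $\tOG(L)$.

Definite lattices are always negative definite.
For an isometry $g$ of a definite lattice $K$,
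let $K_g$ be the orthogonal complement of the fixed lattice of $g$.
If $g$ preserves a Weyl chamber, then it fixes an interior point of that chamber,
so $K_g$ has no roots.
Every coset of $W(K)$ contains such a $g$.

The \emph{mass} of a set of isomorphism classes is $\sum 1/|\Aut(x)|$.
If a finite set $Y(x)$ is attached functorially to each object $x$,
then the mass of the pairs $(x,y)$ with $y\in Y(x)$ is $\sum|Y(x)|/|\Aut(x)|$.

\subsection{$K3$ surfaces}
Put $S:=S_X$.
Let $\OG^+(S)$ be the stabilizer of the positive cone,
and $\aut(\Nef(X))$ that of the nef cone.
We use the following facts from~\cite{RS}; see also~\cite[Sections 2--5 and 7]{KS}.

(a) Up to isomorphism, $S$ is the only even hyperbolic $p$-elementary lattice
of rank $22$ and discriminant $-p^{2\sigma}$, of type I if $p=2$.
The quadratic space $A_X$ is non-neutral, that is, of Witt index $\sigma-1$.
(For $p=2$, this follows from Milgram's formula.)

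(b) We have $\OG^+(S)=W(S)\rtimes\aut(\Nef(X))$.
Let $\III$ be the set of primitive isotropic vectors of $S$ in the closure of the positive cone.
Each $W(S)$-orbit in $\III$ contains exactly one nef vector,
and the nef vectors in $\III$ are exactly the fiber classes of genus one fibrations.

(c) A fibration with fiber class $f$ is Jacobian if and only if $\gen{f,S}=\Z$.

\subsection{Periods}
Let $\WW$ be the ring of Witt vectors of $k$, and put $H:=H^2_{\mathrm{cris}}(X/\WW)$.
In every characteristic, $H$ is a unimodular $\WW$-lattice of rank $22$ with $H/pH=\HDR(X/k)$,
and the Chern class map $S/pS\to\HDR(X/k)$ is injective~\cite[Section 1]{Deligne}.
Hence $S\otimes\WW\subset H\subset S\dual\otimes\WW$. We call
$$
\Pi=\Pi_X:=H/(S\otimes\WW)\;\subset\;A_X\otimes k
$$
the \emph{period} of $X$.
Multiplication by $p$ identifies $\Pi$ with the kernel of $S\otimes k\to\HDR(X/k)$,
so $\Pi$ is the period of~\cite{KS} up to a twist by $\varphi:=\mathrm{id}\otimes\mathrm{Frob}_k$.
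We have
\begin{equation}\label{eq:period}
\Pi=\Pi^\perp,\qquad \Pi\cap A_X=0,\qquad \dim(\Pi+\varphi\Pi)\le\sigma+1 .
\end{equation}
The first two properties restate the unimodularity and the injectivity above.
For the third, note that the Frobenius operator of $H$ is $p\varphi$,
and that its reduction modulo $p$ factors through the line $H^2(X,\OOO_X)$.

For odd $p$, the next lemma is well known~\cite{Ogus1}, \cite{Nygaard}, \cite{Jang}.
We recall the argument, which also works for $p=2$.

\begin{lemma}\label{lem:period}
There is a vector $e$, unique up to scalars, with $\Pi=\gen{e,\varphi e,\dots,\varphi^{\sigma-1}e}$,
and the vectors $\varphi^ie$ $(i\ge 0)$ span $A_X\otimes k$.
The stabilizer of $\Pi$ in $\OG(A_X)$ acts faithfully on $ke$ by $(p^\sigma+1)$-th roots of unity,
and acts freely on $A_X\setminus\{0\}$.
\end{lemma}
\begin{proof}
A $\varphi$-stable subspace is spanned by vectors of $A_X$,
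so $\Pi$ contains no such subspace except $0$.
Put $\Pi_0:=\Pi$ and $\Pi_{j+1}:=\Pi_j\cap\varphi^{-1}\Pi_j$.
By~\eqref{eq:period} and induction, $\Pi_{j+1}$ has codimension at most $1$ in $\Pi_j$,
and hence exactly $1$ if $\Pi_j\ne0$.
Thus $\Pi_{\sigma-1}$ is a line $ke$.
The vectors $e,\dots,\varphi^{\sigma-1}e$ of $\Pi$ are independent,
since otherwise their span would be $\varphi$-stable.
The orthogonal complement of the span of all $\varphi^ie$ is a $\varphi$-stable subspace of $\Pi$,
and so is zero.

If $\gamma$ stabilizes $\Pi$, then $\gamma e=\zeta e$ and $\gamma\varphi^ie=\zeta^{p^i}\varphi^ie$ for some $\zeta$.
So $\zeta$ determines $\gamma$, and $1$ is an eigenvalue only if $\gamma=1$.
Finally, $\varphi^\sigma e$ is orthogonal to $\varphi e,\dots,\varphi^{\sigma-1}e$ but is not in $\Pi^\perp$.
Hence $\gen{e,\varphi^\sigma e}\ne0$ and $\zeta^{p^\sigma+1}=1$.
\end{proof}

For odd $p$, the statement of Theorem~\ref{thm:torelli} holds,
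and the periods of the surfaces with Artin invariant $\sigma$ fill a locally closed subset
of dimension $\sigma-1$ in the Grassmannian of $A_X\otimes k$
(\cite{Ogus1}, \cite{Ogus2}, and~\cite{BL} for $p=3$).

\section{Torelli theorem in characteristic $2$}\label{sec:torelli}
In this section, $p=2$.
A nef class $h\in S_X$ is \emph{of type $(\sharp)$} if $h^2=2$,
no isotropic $x\in S_X$ satisfies $\gen{x,h}=1$,
and the $(-2)$-curves orthogonal to $h$ are $21$ disjoint curves $e_1,\dots,e_{21}$.
We need the following results of Shimada
(\cite[Section 5]{Sh1}, \cite[Section 1 and Theorem 2.1]{Sh2}; see also~\cite[Section 1]{Sh3}).

\begin{theorem}[Shimada]\label{thm:shimada}
Every $X$ has a class $h$ of type $(\sharp)$.
For any such $h$, the system $|h|$ presents $X$ as the minimal resolution of a double plane
$w^2=F(x_0,x_1,x_2)$, where $F$ is a sextic and the zero scheme $Z$ of
$dF\in H^0(\P^2,\Omega^1(6))$ consists of $21$ reduced points, the images of the $e_i$.
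The set $Z$ determines $F$ up to multiplication by a scalar and addition of a square.
\end{theorem}

We will read off the cubic Veronese image of $Z$ from the period,
and then recover $Z$ from this image.
The lines in (3) below are the splitting lines of~\cite{Sh2}.

\begin{lemma}\label{lem:Z}
{\rm (1)} No non-zero cubic form vanishes on $Z$.

{\rm (2)} No non-zero sextic form vanishes on $Z$ and is singular at four points of $Z$
of which no three are collinear.

{\rm (3)} A line through three points of $Z$ contains exactly five points of $Z$.

{\rm (4)} There are five points of $Z$ of which no three are collinear.
\end{lemma}
\begin{proof}
Let $\Theta$ be the tangent sheaf of $\P^2$. The Koszul complex of $dF$ is an exact sequence
$$
0\to\OOO(-9)\to\Theta(-6)\to I_Z\to0 .
$$
Since line bundles on $\P^2$ have no $H^1$ and $H^0(\Theta(-3))=0$, we obtain (1).
We also see that a sextic through $Z$ is $\gen{\xi,dF}$ for a vector field $\xi$.
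The two local components of $dF$ generate the maximal ideal at $P\in Z$,
so $\gen{\xi,dF}$ is singular at $P$ only if $\xi(P)=0$.
Now $\xi$ is a $3\times3$ matrix modulo scalars, and its zeros are its eigenvectors.
A matrix with four eigenvectors in general position is scalar. This proves (2).

For a line $\ell$, the section $d(F|_\ell)$ of $\Omega^1_\ell(6)\cong\OOO_\ell(4)$ is locally a square.
If $\ell$ contains three points of $Z$, this section therefore vanishes.
Then $dF|_\ell$ is a section of the twisted conormal bundle $\OOO_\ell(5)$,
with reduced zero scheme $Z\cap\ell$. This proves (3).
It also shows that two such lines meet at a point of $Z$,
since $dF$ kills two independent tangent vectors there.

By (3), we can choose four points of $Z$ in general position.
The six lines joining them form three pairs of opposite sides,
and each pair contains at most five further points of $Z$.
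As $4+3\cdot5<21$, we obtain (4).
\end{proof}

Modulo squares, we can write uniquely
$$
F=x_1x_2Q_0^2+x_2x_0Q_1^2+x_0x_1Q_2^2
$$
with quadratic forms $Q_i$.
The points of $Z$ are those at which $(Q_0^2,Q_1^2,Q_2^2)$ is a multiple of $(x_0,x_1,x_2)$.
The multiplier is non-zero:
in the chart $x_0=1$, the scheme $Z$ is reduced at a point exactly when
$\partial_1\partial_2F=Q_0^2$ does not vanish there.
Hence we can represent the image of $e_i$ by a vector $P_i\in k^3$ with
\begin{equation}\label{eq:normal}
Q_j(P_i)^2=x_j(P_i)\qquad(j=0,1,2).
\end{equation}
This vector is unique up to a cube root of unity. We put
$$
C:=\{\,(c(P_1),\dots,c(P_{21}))\mid c\text{ is a cubic form}\,\}\subset k^{21}.
$$
By Lemma~\ref{lem:Z}(1), we have $\dim C=10$.

\begin{proposition}\label{prop:C}
The space $C$ is the kernel of the map $k^{21}\to\HDR(X/k)$ given by $(a_i)\mapsto\sum a_i\,c_1(e_i)$.
\end{proposition}
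\begin{proof}
Let $c$ be a cubic form. By Euler's identity and the relation $dF=0$ on $X$, the expressions
$$
c\,\frac{x_1dx_2-x_2dx_1}{\partial_0F},\qquad
c\,\frac{x_2dx_0-x_0dx_2}{\partial_1F},\qquad
c\,\frac{x_0dx_1-x_1dx_0}{\partial_2F}
$$
pull back to one rational $1$-form $\omega$ on $X$, which is regular outside $\bigcup e_i$.
It is closed, because the inseparable map $X\to\P^2$ kills $2$-forms.

Suppose, say, that $x_0(P_i)\ne0$.
In the chart $x_0=1$, let $u,v$ be the translates of $x_1,x_2$ vanishing at $P_i$.
After a translation of $w$, the surface is $w^2=\lambda uv+(\text{terms of order}\ge3)$,
where $\lambda=Q_0(P_i)^2/x_0(P_i)^4=x_0(P_i)^{-3}$.
In the chart $v=ut$, $w=uw_1$ of the resolution, we have $w_1^2=\lambda t+u(\cdots)$.
So $u$ is a local equation of $e_i$, and
$$
\omega=\frac{c}{\lambda+u(\cdots)}\,\frac{du}{u}.
$$
This chart and the symmetric one cover $e_i$.
Thus $\omega$ has a logarithmic pole along $e_i$ with constant residue $c(P_i)$.
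If $u_{i\nu}$ are local equations of $e_i$ on the members of an open cover,
the forms $\omega-\sum_ic(P_i)\,d\log u_{i\nu}$ are regular and closed.
Up to sign, their \v Cech coboundary represents $\sum c(P_i)\,c_1(e_i)$.
Hence $C$ is contained in the kernel.

Let $\Lambda$ be the lattice spanned by $h,e_1,\dots,e_{21}$, so that $\Lambda\dual=\frac12\Lambda$.
The subspace $\overline H:=H/(\Lambda\otimes\WW)$ of $A_\Lambda\otimes k=k^{22}$
is its own orthogonal complement, and so has dimension $11$.
The kernel in question is the intersection of $\overline H$
with the hyperplane $k^{21}$ orthogonal to $h/2$.
If $\overline H$ lay in this hyperplane, it would contain $h/2$, which is not in the hyperplane.
Hence the kernel has dimension $10$, and equals $C$.
\end{proof}

\begin{proposition}\label{prop:recover}
Let $\{P_i\}$ and $\{P_i'\}$ be two labelled sets arising as above, with the same subspace $C\subset k^{21}$.
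Then a projective transformation of $\P^2$ maps $P_i$ to $P_i'$ for all $i$.
\end{proposition}
\begin{proof}
Identify both spaces of cubic forms with $C$.
We obtain two cubic Veronese embeddings $\nu,\nu'\colon\P^2\to\P^9$, with images $V$ and $V'$,
such that $\nu(P_i)=\nu'(P_i')=:z_i$.
It suffices to show that $V=V'$.

Recall that seven or fewer distinct points of $\P^2$ fail to impose independent conditions on cubics
if and only if five of them are collinear~\cite[Proposition 1]{EGH}.
By Lemma~\ref{lem:Z}(3), the two sets therefore have the same collinear triples.
By Lemma~\ref{lem:Z}(4), we may assume that, in both sets, no three of the first five points are collinear.

For a four-element subset $I$ of $\{1,\dots,5\}$,
let $\pi_I\colon\P^9\dashrightarrow\P^5$ be the projection from the points $z_i$ $(i\in I)$.
It maps $V$ birationally to a smooth quintic del Pezzo surface,
which is an intersection of quadrics.
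A quadric through the $17$ points $\pi_I(z_j)$ $(j\notin I)$
pulls back to a sextic that vanishes on $Z$ and is singular at $P_i$ for $i\in I$.
By Lemma~\ref{lem:Z}(2), the quadric contains the del Pezzo surface.
Hence this surface is the intersection of all quadrics through the $17$ points.
The same holds for $V'$, so $V$ and $V'$ have the same image under $\pi_I$.

Let $y$ be a general point of $V'$.
For each $I$, there is a point $y_I\in V\setminus\{z_1,\dots,z_5\}$ with $\pi_I(y_I)=\pi_I(y)$.
All $y_I$ lie in the span of the six points $y,z_1,\dots,z_5$.
If $y_I\ne y_{I'}$, the seven points $y_I,y_{I'},z_1,\dots,z_5$ would be linearly independent,
since five collinear points among their preimages would include three of $P_1,\dots,P_5$.
This is impossible, so all $y_I$ equal one point $y_0\in V$.
For every $I$, the point $y$ lies in the span of $y_0$ and the $z_i$ $(i\in I)$.
Since $y_0,z_1,\dots,z_5$ are independent, we have $y=y_0$. Thus $V'=V$.
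\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:torelli}]
Let $\theta$ be the isometry, and choose $h\in S_X$ of type $(\sharp)$.
Since $\theta$ preserves the nef cones, $\theta(h)$ is of type $(\sharp)$, with curves $\theta(e_i)$.
Since $\theta$ preserves the periods,
Proposition~\ref{prop:C} shows that the two double planes have the same space $C$.
By Proposition~\ref{prop:recover}, we may assume that they have the same labelled set $Z$.
By Theorem~\ref{thm:shimada}, there is then an isomorphism $X\cong Y$ over $\P^2$.
It agrees with $\theta$ on $h,e_1,\dots,e_{21}$, and hence on $S_X$.
An automorphism acting trivially on $S_X$ fixes $Z$ pointwise.
It is therefore the identity on $\P^2$, and so on its purely inseparable cover $X$.
\end{proof}

\section{Genus one fibrations}\label{sec:fib}
From now on, $p$ is arbitrary.
The calculation that proves~\cite[Lemma 1.1]{KS} shows that $K\mapsto K\dual(p)$
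is a bijection from $\KKK_\sigma$ to $\KKK_{10-\sigma}$.
As $8$ does not divide $20$, the sets $\KKK_0$ and $\KKK_{10}$ are empty.
By (a), we have $S\cong U\oplus K$ for $K\in\KKK_\sigma$,
and $S\cong U(p)\oplus K$ for $K\in\KKK_{\sigma-1}$.
For $1\le\sigma\le9$, the set $\KKK_\sigma$ is therefore a single non-empty genus
by~\cite[Corollaries 1.9.4 and 1.13.5]{Nikulin}.

\begin{proof}[Proof of Theorem~\ref{thm:main}\,{\rm(1)}]
Let $f\in\III$. Since $S$ is $p$-elementary, $\gen{f,S}$ is $\Z$ or $p\Z$.
In the first case, $S=U\oplus K$ with $f\in U$ and $K\in\KKK_\sigma$.
In the second case, $f/p$ is an isotropic vector of the even lattice $S\dual(p)$,
and its products with this lattice generate $\gen{f,S\dual}=\Z$.
So $f/p$ lies in a summand $U$ of $S\dual(p)$.
Dualizing, we obtain $S=U(p)\oplus K$ with $f\in U(p)$ and $K\in\KKK_{\sigma-1}$.
(For $\sigma=10$, compare~\cite[Section 4]{KS} and~\cite[Section 2]{Zou}.)

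In both cases $K$ is the frame, and it determines the pair $(S,f)$ up to isomorphism.
Every $K$ occurs, by (a) and (b).
The duality interchanges $U$ and $U(p)$, and replaces $K$ by $K\dual(p)$.
The assertions on sections follow from (c).
\end{proof}

\begin{corollary}\label{cor:aut}
The map $\OG^+(S)\to\OG(A_X)$ is surjective.
The group $G_X$ is the stabilizer of $\Pi_X$,
and its inverse image in $\OG^+(S)$ is $W(S)\rtimes\Aut(X)$.
\end{corollary}
\begin{proof}
The map $\OG(S)\to\OG(A_X)$ is surjective by~\cite[Theorem 1.14.2]{Nikulin}.
Moreover $S$ has a vector of norm $2$. This is clear if $S$ contains $U$.
Otherwise $S=U(p)\oplus K$ with $K\in\KKK_9$.
The form $x^2/2$ on $K/pK$ has a non-degenerate part of dimension $2$, and so takes the value $1$;
we then adjust the norm by a vector of $U(p)$.
The reflection in a vector of norm $2$ lies in $\tOG(S)\setminus\OG^+(S)$.
This proves the first assertion.
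The others follow from (b) and the Torelli theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,{\rm(2)} and {\rm(3)}]
Put $\Gamma:=\OG^+(S)\cap\tOG(S)$.
By (b) and Corollary~\ref{cor:aut},
the $\Aut$-equivalence classes are the orbits of $G_X$ on $\III/\Gamma$.
We construct an $\OG(A_X)$-equivariant bijection from $\III/\Gamma$ to~\eqref{eq:set}.

Let $f\in\III$ have frame $K$. Then $K\dual=(f^\perp\cap S\dual)/(\Q f\cap S\dual)$.
Reduction modulo $S$ induces an isometry $A_K\cong A_X$ if $\gen{f,S}=\Z$.
If $\gen{f,S}=p\Z$, it induces an isometry $A_K\cong u^\perp/\F_pu$, where $u:=f/p\bmod S$.
This defines an equivariant map from $\III/\Gamma$ to~\eqref{eq:set}.
On both sides, the orbits of $\OG(A_X)$ are classified by $K$,
by part (1) and Witt's theorem.
So it suffices to show that any $\gamma\in\OG(A_X)$ fixing the image of $f$ in~\eqref{eq:set}
is induced by an isometry of $S$ fixing $f$.

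If $S=U\oplus K$, then $\gamma$ is induced by some $g\in\OG(K)$, and we take $\mathrm{id}\oplus g$.
Suppose that $S=U(p)\oplus K$, and let $u,v$ be the standard basis of $A_{U(p)}$.
After composing with some $\mathrm{id}\oplus g$,
we may assume that $\gamma$ fixes $u$ and acts trivially on $u^\perp/\F_pu$.
Such a $\gamma$ is determined by $\gamma v$.
This vector is isotropic and has the same product with $u$ as $v$ has,
so it is determined by its component in $A_K$.
Let $y\in K\dual$ represent this component. The Eichler transformation
$$
x\mapsto x+\gen{x,f}\,y-\gen{x,y}\,f-\tfrac12\,y^2\gen{x,f}\,f
$$
preserves $S$, because $\gen{S,f}=p\Z$, $py\in K$ and $py^2\in2\Z$.
It fixes $f$, acts trivially on $u^\perp/\F_pu$, and maps $v$ to a vector with component $y$.
So it induces $\gamma$. This proves (2).

The space $A_X$ has $(p^\sigma+1)(p^{\sigma-1}-1)$ non-zero isotropic vectors,
and $G_X$ permutes them freely by Lemma~\ref{lem:period}.
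The element $-1$ acts trivially on $\JJJ(A_X)$, since $-1\in\OG(K)$. Hence (3) follows.
\end{proof}

\section{The number of marked frames}\label{sec:count}
Let $1\le\sigma\le9$ and $A:=A_X$. By definition,
\begin{equation}\label{eq:J}
J_\sigma(p)=|\OG(A)|\sum_{K\in\KKK_\sigma}\frac{|\tOG(K)|}{|\OG(K)|}.
\end{equation}
For an even definite lattice $L$, let $e(L)$ be the number of $g\in\tOG(L)$ with $\det(1-g)\ne0$.
Let $\LLL$ be the set of isomorphism classes of $L$ with $\rank L\le20$ and $e(L)>0$, including $L=0$.
For such a $g$, we have $(1-g)L\dual\subset L$, and hence
\begin{equation}\label{eq:divides}
|A_L|\ \text{ divides }\ \det(1-g)\le2^{\rank L}.
\end{equation}
So $\LLL$ is finite.
Its members of rank $1$ or $2$ are the root lattices $A_1$, $2A_1$, $A_2$, with $e=1,1,2$.

If $L$ is primitive in $K$, then $K\dual$ projects onto $L\dual$.
So restriction identifies the elements of $\tOG(K)$ that are trivial on $L^\perp$ with $\tOG(L)$.
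Sorting the elements $g\in\tOG(K)$ by $K_g$, we obtain
\begin{equation}\label{eq:sum}
J_\sigma(p)=|\OG(A)|\sum_{L\in\LLL}\frac{e(L)}{|\OG(L)|}\,\mass(L,\KKK_\sigma),
\end{equation}
where $\mass(L,\KKK_\sigma)$ is the mass of the pairs of
$K\in\KKK_\sigma$ and a primitive embedding $L\to K$.

Suppose that $r:=\rank L\le18$.
Siegel's theorem for primitive representations (\cite{Siegel}, \cite[Section 6.8]{Kitaoka}) states that
\begin{equation}\label{eq:siegel}
\frac{\mass(L,\KKK_\sigma)}{\mass(\KKK_\sigma)}=p^{-\sigma r}\kappa(L)\prod_\ell\beta_\ell(L,K),
\qquad
\kappa(L):=2^r|A_L|^{\frac{19-r}{2}}\prod_{j=21-r}^{20}\frac{\pi^{j/2}}{\Gamma(j/2)} .
\end{equation}
Here $\ell$ runs through the primes in increasing order.
The density $\beta_\ell(L,K)$ is the limit, as $t\to\infty$, of $\ell^{t(r(r+1)/2-20r)}$ times
the number of linear maps $L\to K/\ell^tK$
that are injective modulo $\ell$ and preserve $x^2/2$ modulo $\ell^t$.
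We define
\begin{equation}\label{eq:w}
w(L):=\frac{e(L)}{|\OG(L)|}\,\kappa(L)\prod_\ell\beta_\ell(L,U^{\oplus10}).
\end{equation}
By Hensel's lemma, each density in~\eqref{eq:w} is attained at $t=1$,
so it is given by a count of embeddings of quadratic spaces over $\F_\ell$.

Put $\Delta_s:=\prod_{i=1}^s(1-p^{-2i})$ and $D_s^{\pm}:=\Delta_s/(1\pm p^{-s})$,
with the convention $1/D_0^{\pm}=1\pm1$.
For $s\ge1$, the neutral $(+)$ and non-neutral $(-)$ spaces of dimension $2s$ over $\F_p$
have orthogonal groups of order $2p^{s(2s-1)}D_s^\pm$.
For odd $p$, the order in dimension $2s+1$ is $2p^{s(2s+1)}\Delta_s$.

For $K\in\KKK_\sigma$, we have $K\otimes\Z_\ell\cong U^{\oplus10}\otimes\Z_\ell$ if $\ell\ne p$,
since the discriminant is a square.
We also have $K\otimes\Z_p=K_0\oplus K_1(p)$ with $K_0$ and $K_1$ even unimodular
of ranks $20-2\sigma$ and $2\sigma$.
Both are non-neutral modulo $p$, as they give the discriminant forms of $K\dual(p)$ and $K$.
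So the Minkowski--Siegel mass formula~\cite{CSmass} reads
\begin{equation}\label{eq:mass}
\mass(\KKK_\sigma)=\mu\,\frac{p^{2\sigma(10-\sigma)}D_{10}^+}{2\,D_\sigma^-D_{10-\sigma}^-},
\qquad\text{that is,}\qquad
|\OG(A)|\mass(\KKK_\sigma)=\mu\,p^{19\sigma}\frac{D_{10}^+}{D_{10-\sigma}^-}.
\end{equation}

\begin{lemma}\label{lem:term}
Suppose that $p$ is odd and does not divide $|A_L|$.
The contribution of $L$ to~\eqref{eq:sum} is $\mu\,p^{\sigma(\sigma-1)}w(L)P_{L,\sigma}(p)$
if $\rank L\le20-2\sigma$, and is zero otherwise.
\end{lemma}
\begin{proof}
An embedding of $L$ gives an embedding of the non-degenerate space $L/pL$ into $K_0/pK_0$,
so we may assume that $r\le20-2\sigma$.
By Hensel's lemma, $\beta_p(L,K)$ is $p^{r(r+1)/2-(20-2\sigma)r}$ times the number of these embeddings.
By Witt's theorem, this number is the index of the orthogonal group of the complement.
If $r=20-2s$, the complement has sign $\chi$ in $U^{\oplus10}\otimes\F_p$ and sign $-\chi$ in $K_0/pK_0$.
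Therefore
$$
\frac{\beta_p(L,K)}{\beta_p(L,U^{\oplus10})}=\frac{D^-_{10-\sigma}}{D^+_{10}}\,R,\qquad
R:=\begin{cases}\Delta_s/\Delta_{s-\sigma}&(r=19-2s),\\ D_s^{\chi}/D_{s-\sigma}^{-\chi}&(r=20-2s).\end{cases}
$$
By~\eqref{eq:siegel}, \eqref{eq:w} and~\eqref{eq:mass}, the contribution is $\mu\,w(L)\,p^{\sigma(19-r)}R$.
In both cases, we have $p^{\sigma(19-r)}R=p^{\sigma(\sigma-1)}P_{L,\sigma}(p)$.
\end{proof}

Taking $\sigma=1$ and a large prime $p$ with $P_{L,1}(p)\ne0$, we see that $w(L)$ is rational.

\begin{proof}[Proof of Theorem~\ref{thm:J}]
The prime $p$ is odd, so $p\ge23-2\sigma$.
Suppose that $L\in\LLL$ and that $p$ divides $|A_L|$.
By~\eqref{eq:divides}, $\tOG(L)$ contains an element $g$ of order $p$.
In particular, $\rank L\ge p-1>20-2\sigma$.
The lattice $L_g$ has rank $(p-1)n$ for some $n\ge1$,
and its discriminant divides $p^n$ by~\eqref{eq:divides}.
Hence the form of $L$ has rank at least $(p-2)n>20-2\sigma$ modulo $p$,
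and $L$ embeds in no $K\in\KKK_\sigma$.
So $L$ contributes to neither side of the formula, and the theorem follows from Lemma~\ref{lem:term}.
\end{proof}

\section{Jacobian fibrations on non-generic surfaces}\label{sec:nongeneric}
We use two standard facts on definite Hermitian lattices of rank $n$ over the ring of integers of a CM field $E$.
First, a family of local lattices, almost all self-dual, comes from a totally negative definite global lattice
if and only if the norm residue symbols of the determinants, including those at infinity, have product $1$.
Second, the mass of a genus is a constant depending on $(E,n)$,
times a product of local factors each of which depends only on the local lattice~\cite[Section 2]{GHY}.
At an unramified place, the factor of a self-dual lattice is $1$.
At an odd inert place $\mathfrak p$ with $\OOO_E/\mathfrak p=\F_{q^2}$,
a lattice with discriminant module $(\OOO_E/\mathfrak p)^a$ is unique up to isomorphism.
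Its stabilizer is a parahoric subgroup with reductive quotient $\mathrm U_a\times\mathrm U_{n-a}$,
and its factor is
\begin{equation}\label{eq:factor}
\frac{[n]}{[a]\,[n-a]},\qquad\text{where }\ [n]:=\prod_{i=1}^n(q^i-(-1)^i).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:nongeneric}]
Put $A:=A_X$, and let $\Fix(\gamma)$ be the number of fixed points of $\gamma\in G_X$ on $\JJJ(A)$.
By Theorem~\ref{thm:main} and Burnside's lemma, $|G_X|\,\NJ(X)=\sum_\gamma\Fix(\gamma)$.
We have $\Fix(\pm1)=J_\sigma(p)$, and $G_X$ has $n_d$ elements of each order $d$ dividing $|G_X|$.

Let $\gamma$ have order $d\ge3$. Put $a:=a_d$, $q:=q_d$ and $E:=\Q(\zeta_d)$.
Since $q\equiv-1\bmod d$, the places of the real subfield over $p$ are inert in $E$, with residue field $\F_q$.
By Lemma~\ref{lem:period}, the eigenvalues of $\gamma$ are conjugate over $\F_p$.
So $\gamma$ makes $A$ a module $(\OOO_E/\mathfrak p)^a$ for one prime $\mathfrak p$ over $p$.
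The centralizer of $\gamma$ in $\OG(A)$ is a unitary group of order $q^{a(a-1)/2}[a]$.

The number of $g\in\OG(K)$ that induce $\gamma$ on a marked frame $(K,\alpha)$
is $|\Aut(K,\alpha)|$ if $\gamma$ fixes the class of $(K,\alpha)$, and is $0$ otherwise.
Hence $\Fix(\gamma)$ is the mass of the triples $(K,\alpha,g)$ with $g$ inducing $\gamma$.
It vanishes if $n_d>20$, so we assume that $n_d\le20$.

Given a triple, put $T:=\ker\Phi_d(g)$, $L:=T^\perp$ and $h:=g|_L$.
Since $\Phi_d(g)K\dual\subset K$, we have
\begin{equation}\label{eq:Lh}
\det\Phi_d(h)\ne0,\qquad\Phi_d(h)L\dual\subset L .
\end{equation}
These conditions bound $|A_L|$.
So only finitely many pairs $(L,h)$ of rank at most $20$ satisfy them, and these pairs do not depend on $p$ or $\sigma$.
Every prime factor of $|A_L|$ divides $d$ or the order of $h$, and hence is at most $19$.
In particular, $|A_L|$ is prime to $p$.
By the theory of overlattices~\cite[Section 1.5]{Nikulin}, giving a triple is then equivalent to giving
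\begin{itemize}
\item a pair $(L,h)$ satisfying~\eqref{eq:Lh}, of rank $20-n\,n_d$ for some $n\ge a$,
\item an even definite lattice $T$ of rank $n\,n_d$ with an isometry annihilated by $\Phi_d$, and
\item an equivariant isometry $A_T\cong A\oplus A_L(-1)$.
\end{itemize}
Therefore
\begin{equation}\label{eq:fix}
\Fix(\gamma)=q^{a(a-1)/2}[a]\sum_{(L,h)}\frac{|\Aut(A_L,h)|}{|\Aut(L,h)|}\,
\mass\{\,T\mid A_T\cong A\oplus A_L(-1)\,\}.
\end{equation}

The form of $T$ is the trace of a Hermitian form of rank $n$ over $E$,
and the conditions on $T$ are local.
At a prime $\ell$ dividing $2d\,|A_L|$,
they allow a finite set of local lattices $T_\ell$, which depends only on $d$ and $(L,h)$.
At $\mathfrak p$, the discriminant module is $(\OOO_E/\mathfrak p)^a$.
At all other places, $T$ is self-dual.
As $a$ is odd, the norm residue symbol at $\mathfrak p$ is $-1$, whatever $p$ and $\sigma$ are.
Hence the set of families $(T_\ell)_{\ell\mid 2d|A_L|}$ that come from a global lattice
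does not depend on $p$ or $\sigma$.
For each of these families, the mass of the genus is~\eqref{eq:factor}
times a rational constant that depends only on the family.
Let $c_{d,n}$ be the sum of these constants,
over all $(L,h)$ of rank $20-n\,n_d$ and all families, with the weights in~\eqref{eq:fix}.
This is a finite sum of computable terms, and
$$
\Fix(\gamma)=q^{a(a-1)/2}\sum_{a\le n\le 20/n_d}c_{d,n}\frac{[n]}{[n-a]}.
$$
This proves the theorem.
\end{proof}

\section{Artin invariant $10$}\label{sec:ten}
We prove Theorem~\ref{thm:ten}. Put
$$
m(p):=\sum_{K\in\KKK_9}\frac{|\tOG(K)|}{|\OG(K)|}.
$$
By~\eqref{eq:J}, we have $J_9(p)=2p^{72}(p^9+1)\prod_{i=1}^8(p^{2i}-1)\cdot m(p)$.
Since $\KKK_{10}$ is empty, Theorem~\ref{thm:main} gives the expression in Theorem~\ref{thm:ten}
with this $m(p)$. It remains to evaluate $m(p)$.

\subsection{The case $p\ge5$}
Only $L=0$, $A_1$, $2A_1$, $A_2$ occur in Theorem~\ref{thm:J}.
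The last three lattices are maximal, and $\kappa(L)\prod_\ell\beta_\ell(L,U^{\oplus10})$
is the absolute value of the corresponding Fourier coefficient
of the Eisenstein series of weight $10$ and degree $1$ or $2$.
It equals $264$ for $A_1$.
In rank $2$, it equals $2L(-8,\chi_{-|A_L|})/(\zeta(-9)\zeta(-17))$ (see~\cite[Section 6]{EZ}).
We have
$$
\frac{2}{\zeta(-9)\zeta(-17)}=\frac{b}{2\mu},\qquad
L(-8,\chi_{-4})=\frac{1385}{2},\qquad L(-8,\chi_{-3})=\frac{1618}{27}.
$$
Thus
$$
w(A_1)=132,\qquad\mu\,w(2A_1)=\tfrac{1385}{32}\,b,\qquad\mu\,w(A_2)=\tfrac{809}{162}\,b .
$$
Theorem~\ref{thm:J} now gives
\begin{equation}\label{eq:m}
m(p)=\frac\mu2\,(p^9-1)\Bigl(\frac{p^{10}-1}{p+1}+132\Bigr)
+\frac{1-\chi_{-4}(p)}2\,\mu\,w(2A_1)+\frac{1-\chi_{-3}(p)}2\,\mu\,w(A_2),
\end{equation}
which is the stated formula.

\subsection{The case $p=3$}
Let $K\in\KKK_9$. We first show that $\tOG(K)=W(K)$.
Otherwise, some $g\in\tOG(K)$ of prime order $\ell$ preserves a Weyl chamber, and $K_g$ has no roots.
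The form of $K$ has rank $2$ modulo $3$.
If $\ell\ne3$, then $\rank K_g\le2$ by~\eqref{eq:divides}.
If $\ell=3$, the proof of Theorem~\ref{thm:J} shows that
$K_g$ has rank $2$, or has rank $4$ and discriminant at most $9$.
The members of $\LLL$ of rank $1$ or $2$ have roots.
In rank $4$, Hermite's bound $\sqrt2\cdot9^{1/4}<4$ gives a root. This is a contradiction.

By~\cite[Table 4.2]{KS}, the root system of $K$ is a subsystem of $2A_2$.
So the only lattices contributing to~\eqref{eq:sum} are $0$, $A_1$, $2A_1$, $A_2$, $A_1+A_2$ and $2A_2$.
By Lemma~\ref{lem:term}, the first three contribute as in~\eqref{eq:m}.

Any sublattice $A_2$ of $K$ is an orthogonal summand.
Indeed, $K_0/3K_0$ is anisotropic, so a vector $v\in A_2$ of norm $-6$ lies in the radical of $K/3K$.
Hence $v/3\in K\dual$, and $v/3$ generates $A_2\dual/A_2$.
Let $\nu_{16}$, $\nu_{17}$, $\nu_{18}$ be the masses of the even definite lattices
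of ranks $16$, $17$, $18$ with discriminant groups of orders $1$, $2$, $3$.
The complements of $2A_2$, $A_1+A_2$ and $A_2$ in $K$ are respectively $N(3)$, $N(3)$ and $N\dual(3)$,
with $N$ in these three genera.
In each case every $N$ occurs, and the gluing is unique.
Hence $\mass(L,\KKK_9)$ is $\nu_{16}$, $\nu_{17}$, $\nu_{18}$ for these $L$.
The mass formula~\cite{CSmass} gives
$$
\nu_{16}=\tfrac{34}{3617}\,b,\qquad\nu_{17}=b,\qquad\nu_{18}=\tfrac{809}{54}\,b .
$$
The corresponding values of $e(L)/|\OG(L)|$ are $4/288$, $2/24$ and $2/12$.
So these lattices contribute $b\,(\frac{17}{130212}+\frac1{12}+\frac{809}{324})$ to $m(3)$, as claimed.

\subsection{The case $p=2$}
We write $K=M\dual(2)$, where $M$ is one of the $18$ lattices in $\KKK_1$
found in~\cite{ES} and listed in~\cite[Table 4.1]{KS}.
Then $\OG(K)=\OG(M)$, the roots of $K$ are the vectors of norm $-1$ in $M\dual$, and
$$
\tOG(K)=\{\,g\in\OG(M)\mid(g-1)M\subset2M\dual\,\}.
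$$

\begin{lemma}\label{lem:two}
We have $\tOG(K)=\pm W(K)$, except for $M=D_4\oplus E_8\oplus E_8$, where $\pm W(K)$ has index $2$.
\end{lemma}
\begin{proof}
Clearly $-1\in\tOG(K)$. Let $g\in\tOG(K)$ preserve a Weyl chamber of $K$.
For a root $r$ of $M$, the vector $(gr-r)/2\in M\dual$ has integral norm.
This norm is not $-1$, since $K_g$ has no roots. Hence $gr=\pm r$.
The roots of $M$ span a sublattice of rank at least $18$ by~\cite[Table 4.1]{KS}.
So $K_{g^2}$ is a member of $\LLL$ of rank at most $2$ without roots, and $g^2=1$.

Let $M_\pm$ be the projections of $M$ to the eigenspaces of $g$.
Since $M_-=\frac12(1-g)M\subset M\dual$, the lattice $M_-$ is integral, and hence so is $M_+$.
The overlattice $M_+\oplus M_-$ of $M$ is either unimodular or equal to $M$.
In the latter case, as $M$ is of type I,
one summand is unimodular and the other has index $2$ in a unimodular lattice.
In either case, $M$ is the even sublattice of a unimodular lattice $\widetilde M_+\oplus\widetilde M_-$,
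on whose summands $g$ acts as $\pm1$.

Write this lattice as $I\oplus M_0$, where $I$ is spanned by the vectors of norm $-1$.
Then $\widetilde M_-$ is an orthogonal summand of $M_0$, and $-1_I\in W(K)$.
So $g\in\pm W(K)$ unless $M_0$ is decomposable.
The only non-zero definite unimodular lattices of rank at most $12$ without vectors of norm $-1$
are $E_8$ and $D_{12}^+$~\cite[Chapter 16]{CS}.
Thus a decomposable $M_0$ is $E_8\oplus D_{12}^+$ or $E_8\oplus E_8$.
In the first case $M=E_8\oplus D_{12}$, and $W(K)$ contains $-1_{D_{12}}$, so again $g\in\pm W(K)$.
In the second case $M=D_4\oplus E_8\oplus E_8$,
and we obtain the sign changes of the two summands $E_8$, which do belong to $\tOG(K)$.
\end{proof}

We have $-1\in W(K)$ only for No.~18 of the list.
So $|\tOG(K)|$ is $2|W(K)|$ for Nos.~1--16, $4|W(K)|$ for No.~17, and $|W(K)|$ for No.~18.

Each $M$ is the orthogonal complement of a sublattice $D_4$ in a Niemeier lattice $N$.
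The stabilizer of this sublattice in $\OG(N)$ maps onto $\OG(M)$ with kernel $W(D_4)$. Hence
$$
|\OG(K)|=\frac{|\OG(N)|}{192\,n},
$$
where $n$ is the length of the orbit of the sublattice.
The root systems $D_j$, $E_6$, $E_7$, $E_8$ contain $\binom j4$, $45$, $315$, $3150$ subsystems $D_4$,
forming one orbit under the Weyl group.
The group $\OG(N)$ permutes isomorphic components of the root system $R_N$ of $N$ transitively,
and its order is given in~\cite[Chapter 16]{CS}.
These data give Table~\ref{table:two},
in which the numbering and the root systems $R_N$ and $R_K$ are those of~\cite[Table 4.1]{KS}.
This completes the proof of Theorem~\ref{thm:ten}. \qed

\begin{table}[ht]
$$
\begin{array}{c|ccc|c|l}
\text{No.}&R_N&|\OG(N)/W(N)|&n&R_K&|\OG(K)/\tOG(K)|\\
\hline
1&4A_5+D_4&48&1&0&2^{19}\,3^{9}\,5^4\\
2&6D_4&2160&6&0&2^{32}\,3^{7}\,5\\
3&2A_7+2D_5&8&10&A_1&2^{22}\,3^{5}\,5^3\,7^2\\
4&2A_9+D_6&4&15&2A_1&2^{18}\,3^{8}\,5^4\,7^2\\
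5&4D_6&24&60&2A_1&2^{28}\,3^{7}\,5^3\\
6&A_{11}+D_7+E_6&2&45&A_2&2^{20}\,3^{7}\,5^3\,7^2\cdot11\\
7&A_{11}+D_7+E_6&2&35&3A_1&2^{18}\,3^{10}\,5^3\,7\cdot11\\
8&4E_6&48&180&A_2&2^{22}\,3^{13}\,5^3\\
9&3D_8&6&210&4A_1&2^{31}\,3^{5}\,5^2\,7^2\\
10&A_{15}+D_9&2&126&5A_1&2^{18}\,3^{7}\,5^4\,7^2\cdot11\cdot13\\
11&A_{17}+E_7&2&315&A_3&2^{17}\,3^{8}\,5^3\,7^2\cdot11\cdot13\cdot17\\
12&D_{10}+2E_7&2&630&A_3&2^{27}\,3^{8}\,5^3\,7^2\\
13&D_{10}+2E_7&2&210&6A_1&2^{24}\,3^{10}\,5^3\,7^2\\
14&2D_{12}&2&990&8A_1&2^{27}\,3^{7}\,5^3\,7^2\cdot11\\
15&D_{16}+E_8&1&3150&D_4&2^{30}\,3^{7}\,5^3\,7^2\cdot11\cdot13\\
16&D_{16}+E_8&1&1820&12A_1&2^{23}\,3^{10}\,5^4\,7^2\cdot11\\
17&3E_8&6&9450&D_4&2^{28}\,3^{11}\,5^4\,7^2\\
18&D_{24}&1&10626&20A_1&20!
\end{array}
$$
\caption{Frames for $p=2$ and $\sigma=10$}\label{table:two}
\end{table}

\begin{remark}
The table gives $m(2)\approx3.8597\times10^{-13}$.
As a check, the same data give $\sum1/|\OG(K)|\approx1.33413\times10^{-13}$,
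in agreement with~\eqref{eq:mass}.
\end{remark}

\section{Existence of generic supersingular $K3$ surfaces}\label{sec:generic}
We prove Theorem~\ref{thm:generic} by comparing dimensions.
Fix $\sigma\ge2$, and identify the spaces $A_X$ with a fixed space $A$.

\begin{lemma}\label{lem:small}
The periods of non-generic surfaces lie in a subvariety of dimension at most $\sigma-2$
of the Grassmannian of $A\otimes k$.
\end{lemma}
\begin{proof}
Let $\gamma\ne\pm1$ stabilize a period, and write $\gamma e=\zeta e$ as in Lemma~\ref{lem:period}.
Then $\zeta^2\ne1$ and $\zeta^{p^\sigma+1}=1$, so $\delta:=[\F_p(\zeta):\F_p]\ge2$.
The $\zeta$-eigenspace $V$ of $\gamma$ has dimension $2\sigma/\delta$.
If $\delta>2$, then $\dim\P(V)\le\sigma-2$.
If $\delta=2$, then $V$ is orthogonal to itself and pairs perfectly with $\varphi V$.
So $\gen{x,\varphi x}$ is a non-zero polynomial on $V$.
It vanishes at $e$, because $\sigma\ge2$.
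In both cases, $ke$ lies in a variety of dimension at most $\sigma-2$.
There are finitely many pairs $(\gamma,\zeta)$,
and the period is $\gen{e,\dots,\varphi^{\sigma-1}e}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
For odd $p$, the periods fill a variety of dimension $\sigma-1$, so Lemma~\ref{lem:small} suffices.

Suppose that $p=2$, and use the notation of Section~\ref{sec:torelli}.
Let $\UUU$ be the variety of tuples $(Q_0,Q_1,Q_2,P_1,\dots,P_{21})$
such that $Z$ is reduced of dimension $0$ and the $P_i$ represent its points as in~\eqref{eq:normal}.
These equations have invertible Jacobian in the $P_i$,
so $\UUU$ is \'etale over the $18$-dimensional space of the $Q_j$.
Every point of $\UUU$ defines a supersingular $K3$ surface,
and every Artin invariant occurs~\cite[Section 1]{Sh2}.
Choose a point with Artin invariant $\sigma$, and put $C_0:=C\cap\F_2^{21}$.

By~\eqref{eq:period}, the $\F_2$-rational vectors of $\overline H$ form the space $S/\Lambda$, of dimension $11-\sigma$.
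Since $S$ is of type I, the vector $\frac12(h+\sum e_i)$ pairs integrally with $S\dual\subset\frac12\Lambda$,
and so belongs to $S$.
Hence $r:=\dim C_0=10-\sigma$, and $C_0$ determines the overlattice $S$ of $\Lambda$.

For a $3\times3$ matrix $a=(a_{ij})$, consider the cubic forms
$$
c_a:=\sum a_{ij}Q_ix_j,\qquad c_a':=\sum a_{ij}^2x_ix_j^2 .
$$
By~\eqref{eq:normal}, we have $c_a(P_i)^2=c_a'(P_i)$.
So the forms $c_a'$ give a $9$-dimensional subspace of $C\cap\varphi C$.
This is all of $C\cap\varphi C$, because $\dim(C\cap\F_2^{21})<10$ at every point of $\UUU$.
It follows that $a\mapsto(c_a'(P_i))_i$ is a bijection
from the solutions of $c_a=c_a'$ to $C\cap\F_2^{21}$.

The condition $c_a=c_a'$ consists of $10$ equations.
Imposing it on $r$ matrices, we obtain a closed subset of $\UUU\times\mathbb A^{9r}$
whose components have dimension at least $18-r$.
The locus where the $r$ matrices give a fixed basis of $C_0$ is open and closed in this subset,
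and it maps bijectively onto the closed subset of $\UUU$ where $C\supset C_0$.
In the latter, the locus $\UUU_0$ where $C\cap\F_2^{21}=C_0$ is open and non-empty.
Hence $\dim\UUU_0\ge8+\sigma$.

By Proposition~\ref{prop:recover} and Theorem~\ref{thm:shimada},
the space $C$ determines a point of $\UUU_0$ up to a projective transformation, a scalar,
and finitely many choices.
So the spaces $C$ arising from $\UUU_0$ form a constructible set of dimension at least $(8+\sigma)-9=\sigma-1$.
On $\UUU_0$ the lattice $S$ is constant.
By Proposition~\ref{prop:C}, the space $C$ is obtained from the period
by taking its inverse image in $(S\dual/\Lambda)\otimes k$ and intersecting with $k^{21}$.
By Lemma~\ref{lem:small}, the non-generic surfaces therefore give
a set of spaces $C$ of dimension at most $\sigma-2$.
Hence some point of $\UUU_0$ defines a generic surface.
\end{proof}

\end{document}
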